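\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\ra}{\rightarrow}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{remarkk}[equation]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}

\begin{document}

\title[Fujita's question via periods]{An elementary proof of the Catanese--Dettweiler answer to Fujita's question}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
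Catanese and Dettweiler found fibrations in curves of genus $6$ for which the direct image of the relative dualizing sheaf is the sum of an ample bundle and two unitary flat bundles with infinite monodromy, and so is not semi-ample. We give a short, self-contained proof of their theorem. A single computation of periods, along two segments, gives the flatness, the ampleness and the infinite monodromy. We need no description of the singular fibres, no positivity theorem for direct images, and no irreducibility or classification of monodromy groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $f : X \ra B$ be a fibration of a compact K\"ahler manifold over a smooth projective curve, and set
$$ V := f_* \om_{X|B} = f_* \hol_X (K_X - f^* K_B). $$
Fujita proved in \cite{fuj1} that $V$ is nef. His second theorem, announced in \cite{fuj2} and proved in detail in \cite{cd}, says that $V$ is the direct sum of an ample bundle and a unitary flat bundle. In 1982 he raised the following problem (\cite{katata}, Problem 5, page 600).

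\begin{question} {\bf (Fujita)}
Must $V$ be semi-ample? That is, must some positive power of the tautological line bundle on $\Proj(V)$ be generated by global sections?
\end{question}

The answer is negative, and our aim is to give an elementary proof of this fact in its original, precise form.

\begin{theo}{\bf (Catanese--Dettweiler, \cite{cd})}\label{main}
There are surfaces $X$ of general type with a fibration $f : X \ra B$, with fibres of genus $6$ and base of genus $\geq 3$, such that
$$ V = f_* \om_{X|B} = A \oplus Q_1 \oplus Q_2, $$
where all three summands have rank $2$, $A$ is ample, and each of $Q_1, Q_2$ is unitary flat with infinite monodromy group. In particular $V$ is not semi-ample.
\end{theo}

As in \cite{cd}, the base can be taken of genus exactly $3$.

In \cite{cd} the flat summands are identified at the singular fibres by means of Zucker's norm estimates \cite{zucker} and Fujita's first theorem. The monodromy is shown to be infinite by finding the hypergeometric equation and consulting the list of Schwarz \cite{schwarz}; the account in \cite{kaw2}, section 2.3, also goes this way. Ampleness of $A$ comes from Fujita's second theorem and a finiteness theorem of Deligne, and the last assertion from the theorem of Narasimhan and Seshadri \cite{NS}.

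The simplest earlier proof known to us, and the work closest to ours, is in the sequel \cite{cd2} (see also the survey \cite{cat}). There $X$ is realized as a smooth abelian cover of the del Pezzo surface of degree $5$, and its singular fibres are determined and found to be semistable. The list of Schwarz is avoided in two ways. One combines irreducibility of the monodromy with a criterion of Beukers and Heckman \cite{BH} on Galois conjugate Hermitian forms. The other relies on Fujita's second theorem.

Our proof rests on one observation (corollary \ref{global}). The cohomology of the fibres extends to a local system on the compact curve $B$, and there are two explicit differentials whose periods are holomorphic everywhere on $B$ and all vanish at one point. This zero is used twice. It shows that the line bundles containing the two differentials have positive degree. It also rules out finite monodromy, since the periods would then become holomorphic functions on a compact curve, hence zero. The passage from periods to the sheaf $V$ is made by square integrability, which works on any smooth model of the surface.

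Thus none of the theorems quoted above is needed. We use the existence of resolutions of surface singularities, and otherwise only textbook facts on curves, vector bundles and holomorphic functions.

The example itself is due to Catanese and Dettweiler: our surface is birational to a member of the series in \cite{cd2}. So are the dimension count which produces unitary eigenspaces (subsection \ref{eigen}) and the idea of comparing them with their Galois conjugates. The extension criterion of lemma \ref{L2} is classical in this subject (compare \cite{fuj1}, \cite{kaw1}). The integrals in proposition \ref{local} are Euler's, and describing homology by arcs between branch points is standard (see \cite{DM}, section 2). What we contribute is the deduction of the whole theorem from these integrals.

\section{Preliminaries}

\subsection{Square integrable sections}

Let $f : X \ra B$ be a fibration of a smooth projective surface, let $S \subset B$ be a finite set containing the critical values, and put $B^* := B \setminus S$. On $B^*$ we have the local system $\HH := R^1 f_* \CC$, with its flat Hermitian form
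$$ h(\sigma, \tau) := i \int_{X_b} \sigma \wedge \overline{\tau}, \qquad X_b := f^{-1}(b). $$
The sheaf $V$ is torsion free, hence a vector bundle. Over $B^*$ it is the holomorphic subbundle of $\HH \otimes \hol_{B^*}$ with fibres $H^0(\Omega^1_{X_b})$, and $h$ is positive definite on it.

The {\em periods} of a section $\sigma$ of $V|_{B^*}$ are its integrals over locally constant families of homology classes. They are (multivalued) holomorphic functions. The periods over a basis of homology are the coordinates of $\sigma$ in a flat frame of $\HH$.

\begin{lemma}\label{L2}
Let $t$ be a local coordinate centred at $P \in S$. A holomorphic section $\sigma$ of $V$ on a punctured neighbourhood of $P$ extends holomorphically to $P$ if and only if the function $h(\sigma,\sigma)$ is integrable near $P$, for the Lebesgue measure in $t$.
\end{lemma}

\begin{proof}
By the definition of $V$, the section $\sigma$ extends exactly when the holomorphic $2$-form $\sigma \wedge dt$ extends across the curve $f^{-1}(P)$. This happens exactly when the form is locally square integrable: use the Laurent expansion at the smooth points of the reduced curve, and Hartogs' theorem at the finitely many others. By Fubini's theorem, the squared $L^2$-norm of $\sigma \wedge dt$ over the inverse image of a punctured disc is a positive constant times the integral of $h(\sigma,\sigma)$ over that disc. Since $f$ is proper, the lemma follows.
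\end{proof}

\subsection{Unitary flat summands of semi-ample bundles}

The following special case of a criterion in \cite{cd} is needed only for the last sentence of theorem \ref{main}. We prove it directly, starting from the well known fact that holomorphic sections of a unitary flat bundle are flat.

\begin{lemma}\label{semiample}
Let $Q$ be a unitary flat bundle of rank $2$ on a smooth projective curve $B$. If $Q$ is a direct summand of a semi-ample bundle, then its monodromy group is finite.
\end{lemma}

\begin{proof}
Restricting the tautological bundle to $\Proj(Q)$, we see that $Q$ is semi-ample. Fix $b \in B$. For some $m \geq 1$ there are then two global sections of $\Sym^m Q$ whose values at $b$ are binary forms $F_1, F_2$ on $Q_b^{\vee} \cong \CC^2$ with no common zero except the origin.

Write a global section of $\Sym^m Q$ as $(\varphi_0, \dots, \varphi_m)$ in a local flat orthonormal frame. The function $\sum |\varphi_j|^2$ is globally defined and subharmonic on $B$, hence constant. Its Laplacian $4 \sum |\varphi_j'|^2$ therefore vanishes, and the section is flat.

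So $F_1, F_2$ are invariant under monodromy, and each orbit in $Q_b^{\vee}$ lies in a set $\{F_1 = c_1, \ F_2 = c_2\}$. This set is finite, because the two plane curves do not meet at infinity and so have no common component. A linear group under which the vectors of a basis have finite orbits is finite.
\end{proof}

\section{A family of curves of genus 6 and its periods}

\subsection{The eigenspaces}\label{eigen}

For $x \in \CC \setminus \{0,1\}$ let $C_x$ be the smooth projective curve with affine equation
\begin{equation}\label{curve}
w^7 = y(y-1)(y-x).
\end{equation}
The function $y$ defines a cyclic covering $\phi : C_x \ra \PP^1$, with group generated by $g : w \mapsto \z w$, where $\z := e^{2\pi i/7}$. It is totally ramified over $0, 1, x, \infty$, so $C_x$ has genus $6$. Put
$$ \om_k := \frac{dy}{w^k}. $$
At the three finite ramification points $\om_k$ has order $6-k$. At infinity it has order $3k-8$, while $y$ has a pole of order $7$. Hence
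$$ \om_3, \qquad \om_4, \qquad \om_5, \ y\,\om_5, \qquad \om_6, \ y\,\om_6 $$
is a basis of $H^0(\Omega^1_{C_x})$.

Let $H_k \subset H^1(C_x, \CC)$ be the eigenspace of $g^*$ for the eigenvalue $\z^{-k}$, and let $H_k^{1,0}$ be its holomorphic part. The basis shows that
$$ \dim H_k^{1,0} = 0,0,0,1,1,2,2 \qquad \text{for } k = 0, 1, \dots, 6. $$
Complex conjugation exchanges $H_k$ with $H_{7-k}$ (indices are taken modulo $7$), so the Hodge decomposition gives
\begin{equation}\label{pure}
H_0 = 0, \qquad H_5 = H_5^{1,0}, \qquad H_6 = H_6^{1,0}.
\end{equation}

\subsection{Periods near a degenerate curve}

\begin{prop}\label{local}
Consider the family of curves $C_{t^7}$ over the punctured disc $0 < |t| < 1$.

(I) Its monodromy on $H_1(C_{t^7}, \ZZ)$ is trivial.

(II) All periods of $\om_3$ and of $t\,\om_4$ extend holomorphically to $t = 0$.
\end{prop}

\begin{proof}
For $0 \leq u \leq 1$ and $|t| < 1$ put
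$$ r := (1-u)^{1/7} (1 - t^7 u)^{1/7}, $$
using principal branches. The segments $I := [0, t^7]$ and $J := [1, \infty]$ each have seven lifts to $C_{t^7}$, parametrized by $u \in [0,1]$ and indexed by $j \in \ZZ/7$:
$$ a_j : \ (y,w) = (t^7 u, \ \z^j t^2 u^{1/7} r), \qquad
   b_j : \ (y,w) = (u^{-1}, \ \z^j u^{-3/7} r). $$
Since the ramification is total, $a_j - a_0$ and $b_j - b_0$ are cycles. They depend on $t$ in a continuous and single valued way, so their classes are invariant under monodromy.

(I) It suffices to show that these cycles generate $H_1$ for one value of $t$, which we take real and positive. The curve is the union of the open sets
$$ U := \phi^{-1}(\PP^1 \setminus J), \qquad U' := \phi^{-1}(\PP^1 \setminus I). $$
Move each point of $\PP^1 \setminus J$ along a straight line to the nearest point of $I$. A moving point can meet a branch point only at the end of its path, so this lifts to a deformation retraction of $U$ onto the graph $\bigcup a_j$. Using the coordinate $t^7/y$, which exchanges $I$ and $J$, we see likewise that $U'$ deformation retracts onto the graph $\bigcup b_j$. Thus our cycles generate $H_1(U)$ and $H_1(U')$.

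The intersection $U \cap U'$ covers the annulus $\PP^1 \setminus (I \cup J)$. It is connected, because a loop around $I$ multiplies $w$ by $\z^2$ and so permutes the seven sheets transitively. By Mayer--Vietoris, $H_1(U) \oplus H_1(U') \ra H_1(C_{t^7})$ is surjective.

(II) Substituting the parametrizations, we get
\begin{align*}
\int_{a_j} \om_k &= \z^{-jk}\, t^{7-2k} \int_0^1 u^{-k/7} (1-u)^{-k/7} (1-t^7u)^{-k/7}\, du, \\
\int_{b_j} \om_k &= -\z^{-jk} \int_0^1 u^{3k/7-2} (1-u)^{-k/7} (1-t^7u)^{-k/7}\, du.
\end{align*}
For $k = 3,4$ the exponents of $u$ and of $1-u$ exceed $-1$, so both integrals on the right are holomorphic on the whole disc $|t|<1$. The factor $t^{7-2k}$ equals $t$ for $k=3$ and $t^{-1}$ for $k=4$. As our cycles generate $H_1$, this proves (II).
\end{proof}

\section{The counterexample}

\subsection{The surface and two differentials}

Let $B$ be the smooth projective curve with affine equation
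$$ s^7 = x(x-1). $$
The map $x : B \ra \PP^1$ has degree $7$ and is totally ramified over $0, 1, \infty$, so $B$ has genus $3$. Let $S := \{P_0, P_1, P_\infty\}$ be the set of ramification points, and $B^* := B \setminus S$.

Equation \eqref{curve} defines a normal cyclic covering of $B \times \PP^1$. Over $B^*$ it is totally ramified along four disjoint sections and unramified elsewhere, so it is a smooth family with fibres $C_x$. Let $X$ be any projective resolution of this covering which leaves the part over $B^*$ unchanged, and let $f : X \ra B$ be the induced fibration. We consider the following two sections of $V$ over $B^*$:
$$ \alpha := \om_3 = \frac{dy}{w^3}, \qquad \beta := s\, \om_4 = \frac{s\, dy}{w^4}. $$

\begin{cor}\label{global}
The local system $R^1 f_* \QQ$ on $B^*$ extends to a local system on $B$. All periods of $\alpha$ and of $\beta$ are holomorphic at the points of $S$, and they all vanish at $P_\infty$.
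\end{cor}

\begin{proof}
At each point of $S$ choose a local coordinate $t$ such that $x$ is given by the second column of the table below. The substitution in the third column turns \eqref{curve} into $w'^7 = y'(y'-1)(y'-t^7)$, which is the family of proposition \ref{local}. We write $\om_k' := dy'/w'^k$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & x & (y,w) & \om_k & \text{order of } s \\ \hline
P_0 & t^7 & (y', \ w') & \om_k' & 1 \\
P_1 & 1 - t^7 & (1-y', \ -w') & \pm\, \om_k' & 1 \\
P_\infty & t^{-7} & (t^{-7} y', \ t^{-3} w') & t^{3k-7} \om_k' & -2
\end{array}
$$
By (I) the three local monodromies are trivial, so the local system extends. Up to units of $\hol_B$, the pair $(\alpha, \beta)$ equals $(\om_3', \, t\,\om_4')$ at $P_0$ and $P_1$, and $t^2 (\om_3', \, t\,\om_4')$ at $P_\infty$. Now apply (II).
\end{proof}

From now on $\HH$ denotes the extended complex local system on $B$. The form $h$ and the action of $g^*$ are flat, so they extend as well. We obtain a decomposition $\HH = \HH_1 \oplus \dots \oplus \HH_6$ into local systems with fibres $H_k$. It is $h$-orthogonal, since $g^*$ preserves $h$.

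\subsection{Proof of theorem \ref{main}}\

{\bf Step 1: $V = V_3 \oplus V_4 \oplus V_5 \oplus V_6$, with ranks $1,1,2,2$.}

Over $B^*$ this is the splitting into the subbundles with fibres $H_k^{1,0}$. The corresponding projections are orthogonal, so they do not increase $h(\sigma,\sigma)$. By lemma \ref{L2} they extend to endomorphisms of $V$, and the splitting extends to $B$. We set
$$ A := V_3 \oplus V_4, \qquad Q_1 := V_5, \qquad Q_2 := V_6. $$

{\bf Step 2: $Q_1$ and $Q_2$ are unitary flat.}

Let $k = 5$ or $6$. By \eqref{pure}, $h$ is positive definite on $\HH_k$, and $V_k$ agrees with $\HH_k \otimes \hol_B$ over $B^*$. Near $P \in S$ take a flat orthonormal frame $e_1, e_2$ of $\HH_k$. By lemma \ref{L2}, a section $\varphi_1 e_1 + \varphi_2 e_2$ on the punctured disc extends to a section of $V_k$ if and only if $|\varphi_1|^2 + |\varphi_2|^2$ is integrable near $P$. This means that $\varphi_1$ and $\varphi_2$ are holomorphic at $P$. Hence $V_k = \HH_k \otimes \hol_B$ on all of $B$.

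\medskip
{\bf Step 3: $A$ is ample.}

Near a point of $S$, the function $h(\sigma,\sigma)$ is a Hermitian form with constant coefficients in the periods of $\sigma$. So, by lemma \ref{L2}, a section with bounded periods extends. By corollary \ref{global} this applies to $\alpha$ and $\beta$ at each point of $S$, and to $\alpha/t$ and $\beta/t$ at $P_\infty$.

Thus $\alpha$ and $\beta$ are nonzero global sections of the line bundles $V_3$ and $V_4$, and they vanish at $P_\infty$. Both line bundles have positive degree, so they are ample, and so is their direct sum.

\medskip
{\bf Step 4: $Q_1$ and $Q_2$ have infinite monodromy.}

Fix $b \in B^*$. The Galois group of $\QQ(\z)/\QQ$ acts on $H^1(X_b, \QQ(\z))$ through the coefficients. It commutes with $g^*$ and with the monodromy of $\pi_1(B,b)$, because both are defined over $\QQ$. It therefore permutes the six eigenspaces of $g^*$ transitively, and an element of $\pi_1(B,b)$ which acts trivially on one eigenspace acts trivially on all of them.

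Suppose that $\HH_5$ or $\HH_6$ has finite monodromy. Then the whole of $\HH$ becomes trivial on a connected finite unramified covering $B' \ra B$. By corollary \ref{global}, each period of $\alpha$ is a holomorphic function on the compact curve $B'$ which vanishes at the points over $P_\infty$. So all periods of $\alpha$ are identically zero. This is absurd, since $\alpha$ restricts to a nonzero holomorphic $1$-form on $X_b$.

By lemma \ref{semiample}, it follows that $V$ is not semi-ample.

\medskip
{\bf Step 5: $X$ is of general type.}

Let $\eta_0, \eta_1$ be linearly independent holomorphic $1$-forms on $B$. By Step 3,
$$ \alpha \wedge \eta_0, \quad \alpha \wedge \eta_1, \quad \beta \wedge \eta_0 \ \in \ H^0(B, V \otimes K_B) = H^0(X, K_X). $$
The ratios of the last two forms to the first are $\eta_1/\eta_0$ and $s/w$. The former is a nonconstant function on $B$, and the latter is nonconstant on the general fibre. Hence the canonical map of $X$ has an image of dimension $2$. \qed

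\begin{rem}
The proof applies unchanged to the pull-back of the family under any connected finite covering of $B$ which is unramified over $S$, with $S$ replaced by its inverse image. Double coverings already give examples with a base of every genus $\geq 5$.
\end{rem}

\end{document}
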